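\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^1}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\wick}[1]{{:}#1{:}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Corr}{Corr}

\begin{document}

\title[A smooth phase transition for arithmetic random waves]
{A smooth phase transition for the Nodal Length\\ of arithmetic random waves}
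\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G60, 60F05, 35P20, 11P21}
\keywords{Arithmetic random waves, nodal length, Berry's cancellation, phase transition, spectral quasi-correlations}

\begin{abstract}
In this paper, we study the nodal length of arithmetic random waves on shrinking domains of the two-dimensional torus. Very close to the Planck scale its fluctuations are Gaussian, with Berry's logarithmic variance, while on larger domains they are non-Gaussian and fully correlated with the total nodal length. Benatar, Marinucci and Wigman conjectured that the second regime starts at a critical radius $(\log n)^{A_0}/\sqrt n$. We prove this conjecture, with $A_0=\frac12\log 2$. More precisely, for almost every energy level we find the asymptotic variance and the limit law at all scales above the Planck scale. The transition is smooth: it occurs at about $N\sqrt{\log N}$ wavelengths, where $N$ is the multiplicity of the eigenvalue, and there the limit is a combination of a Gaussian and an independent exponential variable. The proof rests on an asymptotic formula for the number of tuples of lattice points on a circle whose sum is small.
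\end{abstract}
\maketitle

\section{Introduction}

\subsection{Berry's random wave model and its nodal length}
According to Berry \cite{Be77}, high energy Laplace eigenfunctions on a chaotic surface should locally resemble the centred Gaussian field on $\R^2$ with covariance $J_0(|x-y|)$, where $J_0$ is the Bessel function of order zero. A basic observable for such a comparison is the nodal length, that is, the length of the zero set. For a convex domain $D$ of area $|D|$, the nodal length of Berry's field in the dilated domain $RD$ has variance asymptotic to
\begin{equation}\label{berry}
\frac{|D|}{256\pi}\,R^2\log R,\qquad R\to\infty,
\end{equation}
and it satisfies a central limit theorem, see \cite{Be02,NPR,PV}. The slow decay of $J_0$ would suggest the larger order $R^3$, and the absence of this term is known as Berry's cancellation. The same logarithm appears for random spherical harmonics \cite{W10}. We refer to \cite{W22} for a survey.

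\subsection{Arithmetic random waves}
Let $S$ be the set of positive integers which are sums of two squares. The nonzero Laplace eigenvalues of the torus $\R^2/\Z^2$ are the numbers $4\pi^2n$, $n\in S$. We identify $\R^2$ with $\mathbb C$ and write
\[
U=U_n:=\{\xi/\sqrt n:\ \xi\in\Z^2,\ |\xi|^2=n\}\subset\Sp,\qquad N=N_n:=\#U_n .
\]
The arithmetic random wave \cite{ORW,RW} is the periodic Gaussian field
\[
T_n(x)=\frac1{\sqrt N}\sum_{u\in U}a_u\,e^{2\pi i\sqrt n\langle u,x\rangle},\qquad x\in\R^2,
\]
where the $a_u$ are standard complex Gaussian variables, independent except for the relations $a_{-u}=\overline{a_u}$. Along a subset of $S$ of relative density one we have
\begin{equation}\label{generic}
N_n=(\log n)^{\frac12\log2+o(1)},\qquad U_n\ \text{becomes equidistributed on}\ \Sp .
\end{equation}
The first property is classical (see e.g. \cite[\S2.3]{Sa}, \cite[\S1.1]{KL}), and the second was proved in \cite{KK,EH}.

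We denote by $\LL_n(A)$ the length of $T_n^{-1}(0)\cap A$, and by $\LL_n:=\LL_n((0,1)^2)$ the total nodal length. Under \eqref{generic} the scaling limit of $T_n$ is Berry's field. Nevertheless, $\LL_n$ does not follow \eqref{berry}. By \cite{KKW} and \cite{MPRW}, along such sequences,
\begin{equation}\label{total}
\Var(\LL_n)\sim\frac{4\pi^2n}{512N^2},\qquad
\frac{\LL_n-\E\LL_n}{\sqrt{\Var(\LL_n)}}\xrightarrow{\ d\ }1-\mathcal E,
\end{equation}
where $\mathcal E$ is an exponential variable of mean one.

\subsection{Shrinking balls}
Let $B(s)$ be the centred disc of radius $s$. Benatar, Marinucci and Wigman \cite{BMW} proved that, for almost all $n\in S$ and for $s\ge n^{-1/2+\epsilon}$,
\begin{equation}\label{full}
\Var\big(\LL_n(B(s))\big)\sim(\pi s^2)^2\Var(\LL_n),\qquad \Corr\big(\LL_n(B(s)),\LL_n\big)\to1 .
\end{equation}
In particular the limit law in \eqref{total} persists on these discs. They made the following conjecture \cite[\S2.2]{BMW}; see also \cite[\S1.2.2]{DNPR} and \cite[\S1.2]{Sa}.

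\medskip
\noindent\textbf{Conjecture.} \emph{There exists $A_0>0$ such that, along a density one subset of $S$, \eqref{full} holds for $s\ge(\log n)^C/\sqrt n$ if $C>A_0$, and fails for $s=(\log n)^C/\sqrt n$ if $0<C<A_0$.}
\medskip

Sartori \cite{Sa} established \eqref{full} for $C>\frac{29}6\log2=3.35\ldots$, and predicted on the basis of a random model that $A_0=2\log2$. In the other direction, Dierickx, Nourdin, Peccati and Rossi \cite{DNPR} obtained Berry's variance and a central limit theorem for $C<\frac1{18}\log\frac\pi2=0.025\ldots$. To our knowledge, neither the variance nor the limit law was known for any exponent between these two bounds, and an intermediate phase was considered likely \cite{Sa}.

In this paper we determine both at every scale. The statements are given in the next section.

\section{Main Results}

\subsection{Nodal length above the Planck scale}
Let $s=s_n>0$ be any sequence such that
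\[
R=R_n:=2\pi\sqrt n\,s_n\to\infty,\qquad\text{and set}\qquad \kappa_n:=\frac{\pi R^2}{2N^2\log R}.
\]
No rate of growth is required of $R$. By a domain we mean a bounded Lipschitz domain of $\R^2$. Our first result gives the variance.

\begin{theorem}\label{thmvar}
There is a set $S'\subset S$ of relative density one, along which \eqref{generic} holds, with the following property. For every domain $D$ and every sequence $s_n$ as above, as $n\to\infty$ in $S'$,
\begin{equation}\label{variance}
\Var\big(\LL_n(sD)\big)\sim s^2\left(\frac{|D|}{256\pi}\log R+\frac{|D|^2}{512}\,\frac{R^2}{N^2}\right).
\end{equation}
\end{theorem}

The set $S'$ depends neither on $D$ nor on $s_n$. The ratio of the two terms in \eqref{variance} is $\kappa_n|D|$, and the same parameter governs the distribution.

\begin{theorem}\label{thmlaw}
Let $n\to\infty$ in $S'$.
\begin{enumerate}
\item[(i)] For every domain $D$,
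\[
\Corr\big(\LL_n(sD),\LL_n\big)=\sqrt{\frac{\kappa_n|D|}{1+\kappa_n|D|}}+o(1).
\]
\item[(ii)] Let $D_1,\dots,D_m$ be domains and let $b_n^2:=s^2(1+\kappa_n)\log R/(256\pi)$. Along any subsequence on which $\kappa_n/(1+\kappa_n)\to\tau\in[0,1]$,
\[
\left(\frac{\LL_n(sD_i)-\E\LL_n(sD_i)}{b_n}\right)_{i\le m}\xrightarrow{\ d\ }
\Big(\sqrt{1-\tau}\,Z_i+\sqrt\tau\,|D_i|\,(1-\mathcal E)\Big)_{i\le m},
\]
where $(Z_i)$ is a centred Gaussian vector with $\E[Z_iZ_j]=|D_i\cap D_j|$, and $\mathcal E$ is an independent exponential variable of mean one.
\end{enumerate}
\end{theorem}

\subsection{The critical exponent and the shape of the transition}
By \eqref{generic}, $\kappa_n\to\infty$ if $R\gg(\log n)^C$ with $C>\frac12\log2$, while $\kappa_n\to0$ if $R\ll(\log n)^C$ with $C<\frac12\log 2$. Taking for $D$ the unit disc, we obtain the following.

\begin{corollary}
The conjecture of Benatar, Marinucci and Wigman holds, with
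\[
A_0=\tfrac12\log2=0.3465\ldots
\]
Moreover, let $C<A_0$, $s\le(\log n)^C/\sqrt n$ and $s\sqrt n\to\infty$. Then, along $S'$, $\LL_n(B(s))$ has Berry's variance $(1+o(1))s^2\log R/256$, satisfies a central limit theorem, and is asymptotically uncorrelated with $\LL_n$.
\end{corollary}

Hence the critical exponent is a quarter of the predicted one, and there is no intermediate range of exponents. The change takes place in the window
\[
R\asymp N\sqrt{\log N},
\]
where every $\tau\in(0,1)$ occurs. Across this window the fluctuations pass continuously from the white noise found in \cite{PV} for Berry's field to a random multiple of Lebesgue measure.

\subsection{Interpretation through Wiener chaos and quasi-correlations}
At all scales the fourth chaotic component of the nodal length dominates. It is a sum over quadruples $\uu\in U^4$, carried essentially by those whose sum is $O(1/R)$. Quadruples made of two antipodal pairs produce the exponential variable. The others produce Berry's logarithm, provided that they are as numerous as for independent random points. The next theorem shows that this is the case, even beyond the critical window.

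For $\uu\in(\Sp)^\ell$ we write $\sigma=\sigma(\uu):=u_1+\dots+u_\ell$, and we call $\uu$ \emph{reduced} if $u_a+u_b\neq0$ for all $a,b$. Let $\Theta$ be uniformly distributed on $(\Sp)^\ell$, and set
\[
p_2(\delta):=\delta,\qquad p_4(\delta):=\delta^2\log(2/\delta),\qquad p_6(\delta):=\delta^2,\qquad \delta_n:=N^{-7/6}.
\]
We have $\PP(|\sigma(\Theta)|\le\delta)\ll p_\ell(\delta)$ for $0<\delta\le1$, see \eqref{smallball}.

\begin{theorem}\label{thmcount}
There is a set $S'\subset S$ of relative density one, along which \eqref{generic} holds, with the following property. For $\ell\in\{2,4,6\}$ and every continuous, compactly supported function $g$ on $(\Sp)^\ell\times\R^2$, as $n\to\infty$ in $S'$,
\[
\frac1{N^\ell}\sum_{\uu\in U^\ell\ \mathrm{reduced}}g\Big(\uu,\frac{\sigma(\uu)}\delta\Big)
=\E\,g\Big(\Theta,\frac{\sigma(\Theta)}{\delta}\Big)+o\big(p_\ell(\delta)\big),
\]
uniformly for $\delta_n\le\delta\le1$.
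\end{theorem}

This is the set $S'$ of Theorems \ref{thmvar} and \ref{thmlaw}.

\subsection{On the proofs}
Todino's paper \cite{To} asks whether Berry's logarithm gives way smoothly to a larger variance when the spectrum of a spherical random wave is thickened to a narrow band. Both that paper and ours use an exact formula for the sum over the spectrum; in \cite{To} this is the Christoffel--Darboux formula. As in \cite{To}, Green's formula keeps the second chaos negligible even when it does not vanish (see also \cite{NPR}), so that the answer is decided at order four. No estimate from \cite{To} is used below.

In our problem the spectrum is thinned rather than thickened. The arguments of \cite{DNPR,Sa} for the Gaussian regime compare $T_n$ with Berry's field, and we make no such comparison. Our exact formula comes from unique factorization in $\Z[i]$. Let $n=n_0p_1\cdots p_k$, where the $p_j\equiv1\bmod4$ are distinct primes not dividing $n_0\in S$, and let $\theta_j$ be the argument of a Gaussian prime of norm $p_j$. Then
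\begin{equation}\label{factor}
U_{n_0}\times\{\pm1\}^k\ni(z,\varepsilon)\longmapsto z\,e^{i\langle\varepsilon,\theta\rangle}\in U_n
\qquad\text{is a bijection}.
\end{equation}

Modelling the $\theta_j$ by independent uniform angles is an idea used in \cite{GW,Sa,KL}. The closest precursor of Theorem \ref{thmcount} is the work of Kurlberg and Lester \cite{KL}. They proved Poisson spacing for $U_n$ through first and second moments in this model, and their pair correlation is essentially the case $\ell=2$, $\delta\asymp1/N$ of our theorem. In \cite{BMW,Sa}, $\delta$ is taken so small that no tuple satisfies $0<|\sigma|\le\delta$. In the critical window, on the contrary, there are about $N^2$ such quadruples, and we need their number asymptotically. We obtain it by sorting tuples according to the linear relations among their sign vectors. Relations of the form $\varepsilon^a=\pm\varepsilon^b$ leave enough independence for a small ball estimate, and every other relation is rarer by a power of $N$.

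\subsection{Plan of the paper}
Section \ref{secchaos} contains explicit formulae for the chaotic components and some consequences of Theorem \ref{thmcount}. From these we deduce Theorem \ref{thmvar} in Section \ref{secvar} and Theorem \ref{thmlaw} in Section \ref{seclaw}. Theorem \ref{thmcount} is proved in Section \ref{seccount}. Appendix \ref{appwalk} deals with planar random walks, and Appendix \ref{apphigh} with the chaoses of high order.

\section{Explicit formulae for the chaotic components}\label{secchaos}

In Sections \ref{secchaos}--\ref{seclaw}, $n\to\infty$ in the set $S'$ of Theorem \ref{thmcount}. We work with the rescaled field
\[
F(x):=T_n\Big(\frac{x}{2\pi\sqrt n}\Big)=\frac1{\sqrt N}\sum_{u\in U}a_ue^{i\langle u,x\rangle}
\]
and denote by $L(A)$ its nodal length in $A$, so that $\LL_n(sD)=\frac sR\,L(RD)$. We fix a finite real combination $h=\sum_ic_i1_{D_i}$ of indicators of domains, on which implied constants may depend, and we set
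\[
L_h:=\sum_ic_iL(RD_i),\qquad \hat h(\xi):=\int h(x)e^{i\langle\xi,x\rangle}dx,\qquad
\VV:=R^2\log R+\frac{R^4}{N^2}.
\]

\subsection{The chaos expansion}
Since $iU=U$, the vector $\mathbf F(x):=(F(x),\sqrt2\,\nabla F(x))$ is standard Gaussian in $\R^3$. Let $H_a$ be the Hermite polynomials, and let $\Psi_b$ be the component of $y\mapsto|y|$ in the $b$-th chaos of the standard Gaussian measure on $\R^2$. For a bounded set $A$ whose boundary has zero area, the $j$-th chaotic component of $L(A)$ is
\begin{equation}\label{expansion}
L(A)[j]=\int_A\Phi_j(\mathbf F(x))\,dx,\qquad
\Phi_j(t,y):=\frac1{2\sqrt\pi}\sum_{a+b=j}\frac{H_a(0)}{a!}H_a(t)\Psi_b(y).
\end{equation}
This is \cite[Proposition 3.2]{MPRW}. Its proof applies to any such $A$, because the approximations $\frac1{2\epsilon}\int_A1_{\{|F|\le\epsilon\}}|\nabla F|$ converge almost surely to $L(A)$ and, for fixed $n$ and $A$, are uniformly bounded \cite[Lemma 3.2]{RW}. The odd components vanish. Since $H_a(0)^2\le a!$ and $\sum_b\|\Psi_b\|_2^2=2$, we have
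\begin{equation}\label{normphi}
\|\Phi_j\|_2\le1\qquad\text{for all }j.
\end{equation}

\subsection{The second and fourth components}
Denoting Wick products by colons, we have
\[
\Psi_0=\sqrt{\pi/2},\qquad \Psi_2=\tfrac14\sqrt{\pi/2}\;\wick{|y|^2},\qquad \Psi_4=-\tfrac1{64}\sqrt{\pi/2}\;\wick{|y|^4}.
\]
Hence $\E L(A)=|A|/(2\sqrt2)$ and
\[
\Phi_2(\mathbf F)=\frac{\wick{|\nabla F|^2-F^2}}{4\sqrt2},\qquad
\Phi_4(\mathbf F)=\frac{\wick{2F^4-4F^2|\nabla F|^2-|\nabla F|^4}}{32\sqrt2}.
\]
For a symmetric function $f$ on $U^j$ put $\WW_j(f):=\sum_{\uu\in U^j}f(\uu)\,\wick{a_{u_1}\cdots a_{u_j}}$. Then
\begin{equation}\label{isometry}
\E\big[\WW_j(f)\overline{\WW_j(f')}\big]=j!\sum_{\uu\in U^j}f(\uu)\overline{f'(\uu)} .
\end{equation}
Inserting the Fourier series of $F$ and symmetrizing, we find
\begin{equation}\label{twofour}
L_h[2]=-\frac{R^2}{8\sqrt2\,N}\,\WW_2\big(|\sigma|^2\hat h(R\sigma)\big),\qquad
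L_h[4]=-\frac{R^2}{96\sqrt2\,N^2}\,\WW_4\big(q\,\hat h(R\sigma)\big),
\end{equation}
where
\[
q(\uu):=\langle u_1,u_2\rangle\langle u_3,u_4\rangle+\langle u_1,u_3\rangle\langle u_2,u_4\rangle+\langle u_1,u_4\rangle\langle u_2,u_3\rangle-2-|\sigma(\uu)|^2 .
\]
In particular,
\begin{equation}\label{qpaired}
q(u,-u,v,-v)=2\langle u,v\rangle^2-1=\mathrm{Re}\,(u^2\bar v^2).
\end{equation}

\subsection{Counting bounds}
Let $M_\ell(\delta)$ be the proportion of tuples in $U^\ell$ with $|\sigma|\le\delta$, and $M_\ell^*(\delta)$ the proportion which are in addition reduced. We tile $\R^2$ by unit squares $Q$.

\begin{lemma}\label{lemcount}
For $0<\delta\le1$ and $\bar\delta:=\max(\delta,\delta_n)$ we have
\[
M_2^*(\delta)\ll\bar\delta,\qquad M_4^*(\delta)\ll\bar\delta^2\log(2/\bar\delta),\qquad M_6(\delta)\ll\bar\delta^2 .
\]
Moreover, uniformly in $Q$,
\begin{equation}\label{squares}
R^4N^{-4}\,\#\{\uu\in U^4:\ R\sigma(\uu)\in Q\}\ll\VV .
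\end{equation}
\end{lemma}

\begin{proof}
Theorem \ref{thmcount} and monotonicity give $M_\ell^*(\delta)\ll p_\ell(\bar\delta)$. Removing antipodal pairs, we get
\[
M_4\le3N^{-2}+6N^{-1}M_2^*+M_4^*,\qquad M_6\le15N^{-1}M_4+M_6^* .
\]
These inequalities yield the bound for $M_6$, and also $R^4M_4(2/R)\ll\VV$.

Let $n_Q$ be the number of pairs with $R(u_1+u_2)\in Q$. The cardinality in \eqref{squares} is at most $\sum n_{Q'}n_{Q''}$, summed over the squares such that $Q'+Q''$ meets $Q$. Each square has $O(1)$ partners, so this sum is $O(\sum_{Q'}n_{Q'}^2)$. Finally $\sum_{Q'}n_{Q'}^2\le N^4M_4(2/R)$, because $U=-U$.
\end{proof}

\section{Asymptotics for the variance: Proof of Theorem \ref{thmvar}}\label{secvar}

We need two propositions. The first one discards all components but the fourth.

\begin{proposition}\label{propnegl}
We have $\Var(L_h[2])\ll R^2$ and $\sum_{j\ge6}\Var(L_h[j])\ll R^4M_6(1/R)$. Both quantities are $o(\VV)$.
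\end{proposition}

\begin{proof}
Green's formula gives $|\xi|^2\int_De^{i\langle\xi,x\rangle}dx=-\int_{\partial D}\partial_\nu e^{i\langle\xi,x\rangle}$, whence $|\xi||\hat h(\xi)|\ll1$. So the kernel of $\WW_2$ in \eqref{twofour} is $O(1/R)$, and the first bound follows from \eqref{isometry}. The second bound is proved in Appendix \ref{apphigh}. By Lemma \ref{lemcount}, $R^4M_6(1/R)\ll R^2+R^4N^{-7/3}=o(\VV)$.
\end{proof}

To describe the fourth component, let
\[
\beta_u:=|a_u|^2-1,\qquad Y:=\frac1{\sqrt{2N}}\sum_{u\in U}u^2\beta_u .
\]
Grouping $u$ with $-u$, we see that $Y$ is a normalized sum of $N/2$ independent centred variables with bounded moments. We have $\E|Y|^2=1$ and, by \eqref{generic}, $\E Y^2=N^{-1}\sum_uu^4\to0$. Thus $Y$ converges, with all its moments, to a standard complex Gaussian variable, and
\begin{equation}\label{Ylimit}
|Y|^2\xrightarrow{\ d\ }\mathcal E,\qquad \Var(|Y|^2)\to1 .
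\end{equation}
For $K\ge1$ we fix a continuous radial function $\varphi_K:\R^2\to[0,1]$, equal to $1$ for $|\xi|\le K$ and to $0$ for $|\xi|\ge2K$, and we define
\[
f_K:=q\cdot(\hat h\varphi_K)(R\sigma)\,1_{\{\uu\ \mathrm{reduced}\}},\qquad
G_K:=-\frac{R^2}{96\sqrt2\,N^2}\,\WW_4(f_K),\qquad
\gamma_K:=\frac1{4\pi^2}\int|\hat h\varphi_K|^2 .
\]
By Plancherel's theorem, $\gamma_K\to\int h^2$ as $K\to\infty$.

\begin{proposition}\label{propfour}
For fixed $K$, the variable $G_K$ is uncorrelated with $|Y|^2$ and
\begin{equation}\label{varG}
\Var(G_K)=\frac{\gamma_K}{256\pi}R^2\log R+o(\VV).
\end{equation}
Moreover,
\begin{equation}\label{decomp}
L_h-\E L_h=G_K+\frac{R^2\int h}{16\sqrt2\,N}\,(1-|Y|^2)+e_K,\qquad
\lim_{K\to\infty}\limsup_{n\to\infty}\frac{\E e_K^2}{\VV}=0 .
\end{equation}
\end{proposition}

\begin{proof}
Call a quadruple \emph{paired} if it splits into two antipodal pairs. The fourth chaotic component of $|Y|^2$ involves only paired quadruples, so it is orthogonal to $G_K$ by \eqref{isometry}. The same formula gives
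\[
\Var(G_K)=\frac{R^4}{768\,N^4}\sum_{\uu\ \mathrm{reduced}}q(\uu)^2\,|(\hat h\varphi_K)(R\sigma)|^2 .
\]
If $R\le1/\delta_n$, we apply Theorem \ref{thmcount} and Lemma \ref{lemfour} with $\delta=1/R$ and obtain
\[
\Var(G_K)=\frac1{768}\cdot\frac3{4\pi^3}\,\big(4\pi^2\gamma_K+o(1)\big)R^2\log R,
\]
which is \eqref{varG}. If $R>1/\delta_n$, both $R^2\log R$ and, by Lemma \ref{lemcount}, $\Var(G_K)$ are $O_K(R^4\delta_n^2\log N)=o(\VV)$, so \eqref{varG} holds again.

In view of Proposition \ref{propnegl}, for \eqref{decomp} it is enough to study $L_h[4]-G_K$. We split its kernel into three parts.

\emph{Paired quadruples.} Here $\sigma=0$. Those with collinear entries number $O(N)$, so they contribute $O(\sqrt N)$ to $\WW_4$ in $L^2$. The others have a unique pairing. By \eqref{qpaired},
\begin{align*}
\WW_4(q\,1_{\mathrm{paired}})&=3\sum_{v\ne\pm u}\mathrm{Re}(u^2\bar v^2)\beta_u\beta_v+O_{L^2}(\sqrt N)\\
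&=6N|Y|^2-6\sum_u\beta_u^2+O_{L^2}(\sqrt N)=6N(|Y|^2-1)+O_{L^2}(\sqrt N),
\end{align*}
where we used $\E\beta_u^2=1$. This gives the second term of \eqref{decomp}, with an error of variance $O(R^4N^{-3})=o(\VV)$.

\emph{Quadruples neither paired nor reduced, with the weight $\varphi_K(R\sigma)$.} Each consists of an antipodal pair and a reduced pair. Their contribution has variance
\[
\ll R^4N^{-1}M_2^*(2K/R)\ll_K R^3N^{-1}+R^4N^{-13/6}=o(\VV),
\]
since $R^3/N\le\VV/\sqrt{\log R}$.

\emph{All quadruples, with the weight $1-\varphi_K(R\sigma)$.} By \eqref{squares}, their contribution has variance
\[
\ll\VV\sum_{Q\not\subset\{|\xi|\le K\}}\sup_Q|\hat h|^2,
\]
with a constant independent of $K$. As $h$ is bounded with compact support, $\hat h$ belongs to the Sobolev space $H^2(\R^2)$. The embedding $H^2(Q)\subset L^\infty(Q)$ shows that $\sum_Q\sup_Q|\hat h|^2<\infty$, so the sum above tends to $0$ as $K\to\infty$.
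\end{proof}

\begin{proof}[Proof of Theorem \ref{thmvar}]
Letting first $n\to\infty$ and then $K\to\infty$ in Proposition \ref{propfour}, and using \eqref{Ylimit}, we get
\[
\Var(L_h)=\frac{\int h^2}{256\pi}R^2\log R+\frac{(\int h)^2}{512}\,\frac{R^4}{N^2}+o(\VV).
\]
It remains to take $h=1_D$ and to multiply by $s^2/R^2$.
\end{proof}

\section{The limit law: Proof of Theorem \ref{thmlaw}}\label{seclaw}

We use two standard facts about variables in fixed Wiener chaoses whose covariances converge \cite[Theorems 5.2.7 and 6.2.3]{NP}. First, a multiple integral of order $j$ is asymptotically Gaussian if the contractions $f\otimes_af$, $1\le a\le j-1$, of its kernel tend to zero in norm. Second, a vector of multiple integrals is asymptotically Gaussian if each of its components is.

\begin{proposition}\label{propclt}
Suppose that $\kappa_n$ is bounded, and fix $K$. Then $G_K/(R\sqrt{\log R})$ and $Y$ converge jointly in distribution to independent Gaussian variables. The first limit is centred, with variance $\gamma_K/(256\pi)$.
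\end{proposition}

\begin{proof}
Constants may now depend on $K$. Put $f=f_K$, $\delta:=2K/R$ and $\Xi:=N^2\sqrt{\log R}/R$. The hypothesis says that $N\ll\Xi$. It implies that $\VV\ll R^2\log R$ and that $1/R\ge\delta_n$ for large $n$.

The variable $G_K/(R\sqrt{\log R})$ is a constant multiple of $\WW_4(f)/\Xi$, its variance converges by \eqref{varG}, and $\|f\|_2\ll\Xi$. It is uncorrelated with the real and imaginary parts of $Y$, which lie in the second chaos. So it suffices to show that $\|f\otimes_af\|_2=o(\Xi^2)$ for $a=1,2,3$.

Regard $f$ as a matrix $f^{(a)}$ with rows indexed by $U^a$ and columns by $U^{4-a}$. In our coordinates
\[
(f\otimes_af)(\mathbf v,\mathbf w)=\sum_{\uu\in U^a}f(\uu,\mathbf v)f(-\uu,\mathbf w),
\]
so that $\|f\otimes_af\|_2\le\|f^{(a)}\|_{\rm op}\|f\|_2$. Since $f^{(3)}$ is the transpose of $f^{(1)}$, we have to prove that $f^{(1)}$ and $f^{(2)}$ have operator norm $o(\Xi)$. We divide $\Sp$ into equal arcs $I$, of length between $\delta/2$ and $\delta$.

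\emph{The matrix $f^{(1)}$.} Since $|\sigma|\le\delta$ on the support of $f$, each column is supported on $O(1)$ arcs. By the Cauchy--Schwarz inequality,
\[
\|f^{(1)}\|_{\rm op}^2\ll\max_I\sum_{\uu:\,u_1\in I}|f(\uu)|^2 .
\]
Given $\eta>0$, choose finitely many continuous functions $w:\Sp\to[0,1]$, of mean at most $\eta$, such that every sufficiently short arc lies in one of the sets $\{w=1\}$. We apply Theorem \ref{thmcount} at scale $1/R$ to the functions $w(u_1)\varphi_K(\xi)$. By rotation invariance, $\Theta_1$ is independent of $|\sigma(\Theta)|$. Hence the maximum above is $\ll(\eta+o(1))N^4p_4(1/R)\ll(\eta+o(1))\Xi^2$, and $\eta$ is arbitrary.

\emph{The matrix $f^{(2)}$.} It is symmetric with bounded entries, so Schur's test gives $\|f^{(2)}\|_{\rm op}\ll\sup_{y\in\R^2}\nu(y)$, where
\[
\nu(y):=\#\{(u,v)\in U^2:\ u+v\ne0,\ |u+v-y|\le\delta\}.
\]
Let $\Lambda:=(\log R)^{1/4}$. If $|y|\le\Lambda\delta$, then $\nu(y)\le N^2M_2^*(2\Lambda\delta)\ll\Xi/\Lambda$.

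Suppose that $|y|>\Lambda\delta$. For a pair counted by $\nu(y)$ we have $\big||y-u|-1\big|\le\delta$, hence $\big||y|^2-2\langle y,u\rangle\big|\le3\delta$, and the same holds for $v$. So the projections of $u$ and $v$ on the direction of $y$ lie in a fixed interval of length $3/\Lambda$. Therefore $u$ and $v$ belong to a set $\Gamma$ formed by two arcs of length $O(\Lambda^{-1/2})$. If an arc of length $t\le1$ contains $m$ points of $U$, then $m(m-1)\le N^2M_2^*(t)$. It follows from Lemma \ref{lemcount} that $\#(U\cap\Gamma)=o(N)$, uniformly in $y$.

Put $m_I:=\#(U\cap\Gamma\cap I)$. For each $I$ there are $O(1)$ arcs $I'$ such that $I+I'$ comes within $\delta$ of $y$. Consequently
\[
\nu(y)\ll\sum_Im_I^2=\sum_Im_I+\sum_Im_I(m_I-1)\le\#(U\cap\Gamma)+N^2M_2^*(\delta)=o(N)+O(N^2/R)=o(\Xi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlaw}]
(i) The total nodal length corresponds to the domain $(0,1)^2$ and to $s=1$, for which $\kappa_n\to\infty$. Proposition \ref{propfour} then gives
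\[
\frac{\LL_n-\E\LL_n}{\sqrt{\Var(\LL_n)}}=1-|Y|^2+o_{L^2}(1).
\]
For general $s$ and $h=1_D$, the same proposition and \eqref{Ylimit} give
\[
\Cov\big(L_h,1-|Y|^2\big)=\frac{R^2|D|}{16\sqrt2\,N}+o(\sqrt\VV).
\]
The claim follows on dividing by $\sqrt{\Var(L_h)}$.

(ii) Let $b:=b_nR/s$, so that $b^2\asymp\VV$ and
\[
\frac1{b^2}\cdot\frac{R^2\log R}{256\pi}=\frac1{1+\kappa_n},\qquad \frac1{b^2}\cdot\frac{R^4}{512N^2}=\frac{\kappa_n}{1+\kappa_n}.
\]
For fixed $K$, the sum of the first two terms in \eqref{decomp}, divided by $b$, converges in distribution to
\[
\sqrt{(1-\tau)\gamma_K}\;Z+\sqrt\tau\,\Big(\int h\Big)(1-\mathcal E),
\]
with $Z$ standard Gaussian and independent of $\mathcal E$. This follows from Proposition \ref{propclt} if $\tau<1$, and from \eqref{Ylimit} and \eqref{varG} if $\tau=1$. Letting $K\to\infty$, we see that $(L_h-\E L_h)/b$ has the same limit with $\int h^2$ in place of $\gamma_K$. As the coefficients $c_i$ are arbitrary, the Cram\'er--Wold theorem concludes the proof.
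\end{proof}

\section{Quasi-correlations: Proof of Theorem \ref{thmcount}}\label{seccount}

We first treat independent uniform angles in \eqref{factor}, and then pass to the true angles. Throughout, $\ell\in\{2,4,6\}$, and we set $d=1$ if $\ell=2$ and $d=2$ otherwise.

\subsection{Independent angles}
Let $k\ge1$, and let $U_0=-U_0$ be a nonempty subset of $\Sp$ whose points are at least $(3k)^{-5}$ apart. Thus $\#U_0\ll k^5$. Let $\theta$ be uniform on $(\R/2\pi\Z)^k$. A \emph{label} is a pair $t=(z,\varepsilon)\in U_0\times\{\pm1\}^k$, and we attach to it the random point $u_t:=ze^{i\langle\varepsilon,\theta\rangle}$. In this subsection $N:=2^k\#U_0$ is the number of labels.

A tuple $\bt$ of labels is \emph{reduced} if it does not contain both $(z,\varepsilon)$ and $(-z,\varepsilon)$ for any $z,\varepsilon$. We write $\uu_\bt$ for the corresponding tuple of points. For a smooth compactly supported function $g$ on $(\Sp)^\ell\times\R^2$, put
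\[
g_\bt:=g\Big(\uu_\bt,\frac{\sigma(\uu_\bt)}\delta\Big),\qquad
\mu_g:=\E\,g\Big(\Theta,\frac{\sigma(\Theta)}\delta\Big),\qquad
\Delta_g(\delta):=\frac1{\delta^{d}}\Big(\frac1{N^\ell}\sum_{\bt\ \mathrm{reduced}}g_\bt-\mu_g\Big).
\]
The notation $x\lessapprox y$ means that $x\le Ck^Cy$, with $C$ depending only on $g$. For instance $2^{-k}\lessapprox N^{-1}$ and $\log N\lessapprox1$.

\begin{proposition}\label{propmodel}
We have $\E\sup_{N^{-7/6}\le\delta\le1}|\Delta_g(\delta)|\lessapprox N^{-1/30}$.
\end{proposition}

Consider an $m$-tuple $\bt$ of labels $(z_a,\varepsilon^a)$, with $m\le12$. Its \emph{type} is the subspace $V\subset\R^m$ spanned by the columns of the $m\times k$ matrix with rows $\varepsilon^1,\dots,\varepsilon^m$. The number of possible types is bounded by an absolute constant. The vector
\[
y_\bt:=(\langle\varepsilon^1,\theta\rangle,\dots,\langle\varepsilon^m,\theta\rangle)
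\]
is uniformly distributed on the subtorus $\mathbb T_V$, the image of $V$ in $(\R/2\pi\Z)^m$, because a surjective homomorphism of compact groups preserves Haar measure.

We say that $\bt$ is \emph{free} if $V=\R^m$. A free tuple is reduced, and its points are independent and uniform. We say that $V$ is \emph{regular} if it is defined by equations of the form $y_a=\pm y_b$. In that case $\{1,\dots,m\}$ splits into $\dim V$ \emph{blocks}. The coordinates of $y_\bt$ in one block agree up to sign, and different blocks carry independent uniform angles.

The first assertion of the next lemma is a well-known observation of Odlyzko \cite{Od}.

\begin{lemma}\label{lemtype}
Let $V$ be a type of codimension $j$. The proportion of $m$-tuples of type $V$ is $\lessapprox N^{-j}$. If $V$ is not regular, it is $\lessapprox N^{-j-2/5}$.
\end{lemma}

\begin{proof}
The proportion is at most $(2^{-m}\#(V\cap\{\pm1\}^m))^k$. Choose $m-j$ coordinates which parametrize $V$. The other coordinates are linear forms in these, so $V$ contains at most $2^{m-j}$ sign vectors.

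If each of the forms involves at most one variable, then $V$ is regular, since it contains a sign vector. Otherwise some form has two nonzero coefficients. When the two corresponding variables run through $\{\pm1\}^2$, the others being fixed, this form takes at least three distinct values, and one of them is not $\pm1$. So $V$ contains at most $\frac34\,2^{m-j}$ sign vectors. Finally, $\frac34\le2^{-2/5}$.
\end{proof}

Choose $K\ge1$ such that $g(\uu,\xi)=0$ for $|\xi|>K$, and let $A_\bt$ be the event $\{|\sigma(\uu_\bt)|\le K\delta\}$. To a type $V$ of codimension $j\ge1$ we assign numbers $\alpha(V)$ and $\beta(V)$ as follows:
\[
\begin{array}{l|c|c|c}
 & \alpha(V) & \beta(V),\ \ell=2 & \beta(V),\ \ell=4,6\\ \hline
j=1,\ V\text{ regular} & N^{-1} & \delta^{1/2} & \delta^{3/2}\\
j=1,\ V\text{ not regular} & N^{-7/5} & 1 & \delta\\
j=2,\ V\text{ regular} & N^{-2} & 1 & \delta^{1/2}\\
\text{all other cases} & N^{-12/5} & 1 & 1
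\end{array}
\]
By Lemma \ref{lemtype}, the proportion of tuples of type $V$ is $\lessapprox\alpha(V)$. For $N^{-7/6}\le\delta\le1$, the quantity $\alpha(V)\beta(V)\delta^{-d}$ is bounded in the four rows by $N^{-5/12}$, $N^{-7/30}$, $N^{-1/4}$ and $N^{-1/15}$, respectively. Thus
\begin{equation}\label{product}
\alpha(V)\beta(V)\le\delta^dN^{-1/15}.
\end{equation}

\begin{lemma}\label{lemprob}
Let $N^{-7/6}\le\delta\le1$.
\begin{enumerate}
\item[(a)] If $\bt$ is a reduced $\ell$-tuple of type $V\ne\R^\ell$, then $\PP(A_\bt)\lessapprox\beta(V)$.
\item[(b)] If $\bt,\bt'$ are free $\ell$-tuples and $(\bt,\bt')$ has type $V\ne\R^{2\ell}$, then $\PP(A_{\bt}\mid y_{\bt'})\lessapprox\beta(V)$ almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $K\delta\le1$, and we need only consider the entries of the table that differ from $1$.

Suppose that $V$ is regular. Then $\sigma(\uu_\bt)$ is a sum of independent terms, one for each block. A block of size one has characteristic function $J_0(|x|)$. In case (a), a block of size two contributes either $(z+z')e^{iy}$ or $ze^{iy}+z'e^{-iy}$, with $y$ uniform. In the first situation $z'\ne-z$, since $\bt$ is reduced. Hence $|z+z'|\ge(3k)^{-5}$, and the characteristic function is $J_0(|z+z'||x|)$. In the second situation it is $J_0(2\langle x,e\rangle)$ for a unit vector $e$. Since $|J_0(t)|\ll|t|^{-1/2}$, each of these three functions is $\lessapprox|\langle x,e\rangle|^{-1/2}$ in modulus, for some unit vector $e$.

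By Esseen's inequality \eqref{esseen}, one such block gives the bound
\[
\lessapprox\delta^2\int_{|x|\le1/\delta}|\langle x,e\rangle|^{-1/2}dx\ll\delta^{1/2}.
\]
One such block, together with two further blocks of size one, gives
\[
\lessapprox\delta^2\int_{|x|\le1/\delta}|\langle x,e\rangle|^{-1/2}|x|^{-1}dx\ll\delta^{3/2}.
\]
In case (a) with $j=1$, there are one block of size two and $\ell-2$ blocks of size one. With $j=2$ and $\ell\ge4$, there are $\ell-2\ge\ell/2$ blocks, so one of them has size at most two. In case (b), a block contains at most one index from each of the two free tuples. So $\ell-j$ indices of $\bt$ form blocks of size one, and their angles are independent of all the other coordinates of $(y_\bt,y_{\bt'})$. This proves the bounds for regular $V$.

Suppose finally that $j=1$ and $\ell\ge4$, with $V$ not regular. In case (a), the vector of arguments of $\uu_\bt$ is uniform on a coset of $\mathbb T_V$. In case (b), $V$ projects onto the second factor $\R^\ell$, so $V':=\{y:(y,0)\in V\}$ has codimension one in $\R^\ell$. Given $y_{\bt'}$, the law of the arguments of $\uu_\bt$ is then a mixture of uniform measures on cosets of $\mathbb T_{V'}$. Only finitely many subtori occur, and Lemma \ref{lemcoset} gives the bound $O(\delta\log(2/\delta))\lessapprox\delta$ in both cases.
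\end{proof}

\begin{proof}[Proof of Proposition \ref{propmodel}]
Fix first $\delta\in[N^{-7/6},1]$. By Lemma \ref{lemprob}(a) and \eqref{product},
\[
\frac1{N^\ell}\sum_{\bt\ \text{reduced, not free}}\E|g_\bt|\lessapprox\sum_{V\neq\R^\ell}\alpha(V)\beta(V)\ll\delta^dN^{-1/15}.
\]
If $\bt$ is free, then $\E g_\bt=\mu_g$, and $|\mu_g|\ll\PP(A_\bt)\lessapprox\delta^d$ by \eqref{smallball}. The proportion of tuples which are not free is $\lessapprox N^{-1}$. Hence $\Sigma:=N^{-\ell}\sum_{\bt\ \rm free}g_\bt$ satisfies $|\E\Sigma-\mu_g|\lessapprox\delta^dN^{-1}$.

Let $\bt,\bt'$ be free, and let $V$ be the type of $(\bt,\bt')$. If $V=\R^{2\ell}$, then $g_\bt$ and $g_{\bt'}$ are independent. Otherwise Lemma \ref{lemprob}(b) gives
\[
|\Cov(g_\bt,g_{\bt'})|\ll\PP(A_\bt\cap A_{\bt'})+\PP(A_\bt)\PP(A_{\bt'})\lessapprox\beta(V)\,\PP(A_{\bt'})\lessapprox\beta(V)\,\delta^d .
\]
By \eqref{product}, $\Var(\Sigma)\lessapprox\delta^{2d}N^{-1/15}$. Altogether, $\E|\Delta_g(\delta)|\lessapprox N^{-1/30}$.

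To handle the supremum, observe that $\delta\,\Delta_g'(\delta)=-\Delta_{\tilde g}(\delta)$, where $\tilde g:=d\cdot g+\langle\xi,\nabla_\xi g\rangle$ is again smooth with compact support. Therefore
\[
\sup_\delta|\Delta_g(\delta)|\le|\Delta_g(1)|+\int_{N^{-7/6}}^1|\Delta_{\tilde g}(\delta)|\,\frac{d\delta}\delta,
\]
and we conclude by taking expectations.
\end{proof}

\subsection{From the model to almost all circles}
We use two classical theorems. By Landau's theorem, $S(X):=\#(S\cap[1,X])$ is asymptotic to a positive constant times $X/\sqrt{\log X}$. By Kubilius' theorem \cite{Ku} (see also \cite[\S2.3]{Sa}), the number of Gaussian primes of norm at most $x$ in a sector of opening $\vartheta$ is
\begin{equation}\label{kubilius}
\frac{2\vartheta}\pi\int_2^x\frac{dt}{\log t}+O\big(xe^{-c\sqrt{\log x}}\big),
\end{equation}
uniformly over sectors, for some $c>0$.

We call a prime \emph{split} if it is congruent to $1$ modulo $4$. If $m$ is a product of split primes, exactly $S(X/m)$ elements of $S\cap[1,X]$ are divisible by $m$. This number is $\ll S(X)/m$ when $m\le\sqrt X$.

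Let $X$ be large, $\omega:=\log\log X$ and $x_0:=\exp(\omega^3)$. We write $n\in S$ as $n=n_0p_1\cdots p_k$, where the $p_j$ are the split prime factors of $n$ larger than $x_0$, with multiplicity. We call $n\le X$ \emph{typical} if
\begin{enumerate}
\item[(T1)] the $p_j$ are distinct;
\item[(T2)] distinct points of $U_{n_0}$ are at least $\omega^{-5}$ apart;
\item[(T3)] $\omega/3\le k\le\omega$.
\end{enumerate}

\begin{lemma}\label{lemtypical}
All but $o(S(X))$ elements of $S\cap[1,X]$ are typical.
\end{lemma}

\begin{proof}
Condition (T1) fails for at most $\sum_{p>x_0}X/p^2=o(S(X))$ integers.

For (T2) we count close pairs of lattice points, in the spirit of \cite{BR,GW}. Let $n_1$ be the largest divisor of $n_0$ composed of split primes. Then
\[
\sum_{n\in S,\ n\le X}\log n_1=\sum_{p\le x_0\ \rm split}\ \sum_{a\ge1}S(X/p^a)\log p\ll S(X)\log x_0+x_0\sqrt X\log X\ll\omega^3S(X).
\]
So we may assume that $n_1\le\exp(\omega^4)$.

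By unique factorization, the ratio of two points of $U_{n_0}$ is a unit times $\zeta/\bar\zeta$, where $\zeta\in\Z[i]$ and $|\zeta|^2$ divides $n_1$. If the points are distinct and less than $\omega^{-5}$ apart, then $0<\mathrm{dist}(\arg\zeta,\frac\pi4\Z)\le\omega^{-5}$. After multiplication by a unit, and possibly by $1+i$, the number $\zeta$ becomes $a+ib$ with $0<|b|\le2\omega^{-5}a$. Thus the number of remaining $n$ which violate (T2) is
\[
\ll S(X)\sum_{1\le a\le2\exp(\omega^4)}\ \sum_{0<|b|\le2\omega^{-5}a}\frac1{a^2}\ll\frac{S(X)}\omega .
\]

Under (T1) and (T2) we have $2^k\le N_n\ll\omega^52^k$ by \eqref{factor}. Hence (T3) follows, for almost all $n$, from the first part of \eqref{generic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcount}]
For smooth $g$, let $\Delta_g^*(n)$ be the supremum, over $\delta\in[\delta_n,1]$, of $\delta^{-d}$ times the modulus of the error term in Theorem \ref{thmcount}. We claim that for every $\eta>0$,
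\begin{equation}\label{indensity}
\#\{n\in S\cap[1,X]:\ \Delta_g^*(n)>\eta\}=o(S(X)).
\end{equation}

Divide $(x_0,\infty)$ into consecutive intervals of the form $(x,xe^{1/\omega}]$. The \emph{class} of a typical $n=n_0p_1\cdots p_k$ is the set of integers $n_0p_1'\cdots p_k'$, where the $p_j'$ are distinct split primes and $p_j'$ lies in the same interval as $p_j$. Two classes are equal or disjoint. All classes are contained in $S\cap[1,eX]$, and $N=2^k\#U_{n_0}=e^{O(\omega)}$ is constant on each of them. Since $S(eX)\ll S(X)$, Lemma \ref{lemtypical} reduces \eqref{indensity} to showing that the proportion of integers in a class with $\Delta_g^*>\eta$ is $o(1)$, uniformly over classes.

Fix a class. Independently for each $j$, choose $\varpi_j$ uniformly among the Gaussian primes whose norm is a split prime in the interval of $p_j$, and let $\theta_j'\in[0,2\pi)$ be its argument. By \eqref{kubilius}, each interval contains at least $\sqrt{x_0}$ split primes, so the norms are distinct with probability $1-o(1)$. Conditionally on this event, $n':=n_0\prod_j|\varpi_j|^2$ is uniform in the class, since all members of the class arise from the same number of choices. The set $U_{n'}$ is then given by \eqref{factor} with the angles $\theta_j'$, and reduced tuples of points correspond to reduced tuples of labels.

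By \eqref{kubilius} again, the distribution function of $\theta_j'$ differs from the uniform one by
\[
\ll\sup_{x\ge x_0}\ \omega\,(\log x)\,e^{-c\sqrt{\log x}}\ll e^{-c'\omega^{3/2}}
\]
for some $c'>0$. The quantile coupling provides independent uniform angles $\theta_j$ with $|\theta_j-\theta_j'|\ll e^{-c'\omega^{3/2}}$. Since $g$ is Lipschitz, replacing $\theta'$ by $\theta$ changes $\Delta_g(\delta)$ by
\[
O\big(k\,\delta_n^{-3}e^{-c'\omega^{3/2}}\big)=o(1),
\]
uniformly in $\delta\in[\delta_n,1]$. By (T2) and (T3), Proposition \ref{propmodel} applies with $U_0=U_{n_0}$, and its bound tends to zero as $X\to\infty$. Markov's inequality proves \eqref{indensity}.

Now choose a sequence of smooth functions $g_i$, covering the three values of $\ell$, such that every continuous compactly supported function is a uniform limit of functions $g_i$ supported in a fixed compact set. By \eqref{indensity}, $\sum_i2^{-i}\min(1,\Delta_{g_i}^*(n))$ tends to zero in density on $S$. It therefore tends to zero along a subset $S'$ of density one, and we may assume that \eqref{generic} holds along $S'$.

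Since $\delta^d\ll p_\ell(\delta)$, the theorem holds for every $g_i$. Together with \eqref{smallball}, this shows that for each $K$ the proportion of reduced tuples with $|\sigma|\le K\delta$ is $O_K(p_\ell(\delta))$, provided that we included among the $g_i$ a nonnegative function which is at least $1$ for $|\xi|\le K$, for every integer $K$. The theorem for general $g$ follows by uniform approximation.
\end{proof}

\appendix

\section{Small ball estimates for planar random walks}\label{appwalk}

Esseen's inequality \cite{Es} states that, for a random vector $W$ in $\R^2$,
\begin{equation}\label{esseen}
\sup_{w\in\R^2}\PP(|W-w|\le\delta)\ll\delta^2\int_{|x|\le1/\delta}\big|\E e^{i\langle x,W\rangle}\big|\,dx .
\end{equation}
The characteristic function of $\sigma(\Theta)$ is $J_0(|x|)^\ell$, and $|J_0(t)|\ll(1+t)^{-1/2}$. Hence
\begin{equation}\label{smallball}
\PP(|\sigma(\Theta)|\le K\delta)\ll_Kp_\ell(\delta),\qquad 0<\delta\le1,\quad\ell\in\{2,4,6\}.
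\end{equation}

\subsection{The walk with four steps}
The logarithmic singularity of this walk at the origin is known, see \cite{BSWZ}. We need it with the weight $q^2$.

\begin{lemma}\label{lemfour}
Let $\ell=4$, and let $\phi$ be continuous with compact support in $\R^2$. As $\delta\to0$,
\[
\E\big[q(\Theta)^2\phi(\sigma(\Theta)/\delta)\big]=\frac3{4\pi^3}\,\delta^2\log\frac1\delta\,\Big(\int\phi+o(1)\Big).
\]
\end{lemma}

\begin{proof}
By Fourier inversion, $\PP(|\sigma(\Theta)|\le\delta)=\delta\int_0^\infty J_1(\delta t)J_0(t)^4dt$. The ranges $t\le1$ and $t\ge1/\delta$ contribute $O(\delta^2)$. In the remaining range we use
\[
J_1(\delta t)=\frac{\delta t}2+O(\delta^3t^3),\qquad J_0(t)^4=\frac4{\pi^2t^2}\cos^4\Big(t-\frac\pi4\Big)+O(t^{-3}).
\]
As $\cos^4$ has mean $3/8$, we get
\[
\PP(|\sigma(\Theta)|\le\delta)=\frac3{4\pi^2}\,\delta^2\log\frac1\delta+O(\delta^2).
\]
The law of $\sigma(\Theta)$ is rotation invariant, so this proves the lemma with $1$ in place of $q^2$.

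The map $\sigma:(\Sp)^4\to\R^2$ is a submersion except at collinear quadruples, and $q=1$ at its collinear zeros by \eqref{qpaired}. So, for every $\eta>0$, it is a submersion at all its zeros in the compact set $\{|q^2-1|\ge\eta\}$. The part of this set where $\phi(\sigma/\delta)\neq0$ thus has measure $O_\eta(\delta^2)$. Replacing $q^2$ by $1$ therefore costs $O(\eta\,\delta^2\log(1/\delta))+O_\eta(\delta^2)$, and $\eta$ is arbitrary.
\end{proof}

\subsection{Walks with one linear constraint}

\begin{lemma}\label{lemcoset}
Let $\ell\ge3$, let $\mathbf m\in\Z^\ell$ be primitive, and let $y$ be uniform on a coset of the subtorus $\{y\in(\R/2\pi\Z)^\ell:\langle\mathbf m,y\rangle=0\}$. Then, uniformly over cosets,
\[
\PP\big(|e^{iy_1}+\dots+e^{iy_\ell}|\le\delta\big)\ll_{\mathbf m}\delta\log(2/\delta),\qquad0<\delta\le1 .
\]
\end{lemma}

\begin{proof}
Suppose first that $|m_a|\ne|m_b|$ for some $a,b$. The law of $y$ is invariant under the flow $(y_a,y_b)\mapsto(y_a+m_bt,\,y_b-m_at)$, $t\in[0,2\pi]$. Along this flow the sum moves with speed at least $\big||m_a|-|m_b|\big|\ge1$ and with bounded acceleration. On time intervals of length $c_{\mathbf m}$, its component in a suitable fixed direction therefore has derivative at least $1/2$. So the time it spends in a disc of radius $\delta$ is $O_{\mathbf m}(\delta)$, and we conclude by averaging over $t$.

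Otherwise all the $m_a$ are $\pm1$. If they are equal, the rotations $y\mapsto y+(t,\dots,t)$ preserve the event and permute the cosets transitively. The probability is then the same as for independent uniform angles, which is $O(\delta)$.

Finally, let $m_a=-m_b$, and use the flow $(y_a,y_b)\mapsto(y_a+t,y_b+t)$. The sum moves uniformly on a circle of radius $\varrho=|e^{iy_a}+e^{iy_b}|$, so the probability is $\ll\E\min(1,\delta/\varrho)$. Since $\mathbf m$ has at least three nonzero entries, the character $e^{i(y_a-y_b)}$ is nontrivial on the subtorus. Hence $y_a-y_b$ is uniform, and the last expectation is $O(\delta\log(2/\delta))$.
\end{proof}

\section{Technical results: the chaoses of order at least six}\label{apphigh}

We prove here the second bound of Proposition \ref{propnegl}. The division into singular and nonsingular pairs of squares is a standard device, see \cite{ORW,RW,NPR}. By the triangle inequality we may assume that $h=1_D$.

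Let $r(x)=N^{-1}\sum_u\cos\langle u,x\rangle$ be the covariance function of $F$. Since $N^{-1}\sum_u\langle u,x\rangle^2=|x|^2/2$, we have $0\le r(x)\le1-|x|^2/6$ for $|x|\le1$. Conditioning a centred Gaussian vector on the vanishing of some coordinates does not increase its second moments. The Kac--Rice formula \cite[Theorem 6.9]{AW} thus gives, for every square $Q$ of diameter at most $1$,
\begin{equation}\label{local}
\E L(Q)^2=\iint_{Q\times Q}\frac{\E\big[|\nabla F(x)||\nabla F(y)|\ \big|\ F(x)=F(y)=0\big]}{2\pi\sqrt{1-r(x-y)^2}}\,dx\,dy\ll\iint_{Q\times Q}\frac{dx\,dy}{|x-y|}\ll1 .
\end{equation}

Let $\rho(x)$ be the operator norm of the cross-covariance matrix of $\mathbf F(x)$ and $\mathbf F(0)$. The entries of this matrix are real functions of the form
\begin{equation}\label{entries}
\frac1N\sum_{u\in U}c(u)e^{i\langle u,x\rangle},\qquad|c(u)|\le2,
\end{equation}
so $\rho$ is Lipschitz with an absolute constant. On the $j$-th chaos the covariance acts through the $j$-th tensor power of this matrix. By \eqref{normphi},
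\begin{equation}\label{mehler}
\big|\E[\Phi_j(\mathbf F(x))\Phi_j(\mathbf F(y))]\big|\le\rho(x-y)^j .
\end{equation}

We now tile the plane by squares whose side is a small absolute constant, so that \eqref{local} applies and $\rho$ oscillates by at most $1/4$ on each set $Q-Q'$. Put $\Pi_Q:=\sum_{j\ge6}L(Q\cap RD)[j]$. We claim that
\[
|\Cov(\Pi_Q,\Pi_{Q'})|\ll\iint_{Q\times Q'}\rho(x-y)^6\,dx\,dy .
\]
If $\rho\le1/2$ on $Q-Q'$, this follows from \eqref{expansion} by summing \eqref{mehler} over $j\ge6$. Otherwise $\rho\ge1/4$ on all of $Q-Q'$. The right-hand side is then bounded below by a positive constant, while the left-hand side is $O(1)$ by \eqref{local} and the Cauchy--Schwarz inequality.

Summing over the squares which meet $RD$, we obtain, for a constant $C$ depending on $D$,
\[
\sum_{j\ge6}\Var(L_h[j])\ll R^2\int_{|x|\le CR}\rho(x)^6\,dx .
\]
Choose a Schwartz function $\psi\ge0$ such that $\psi(x)\ge1$ for $|x|\le C$ and $\hat\psi$ is supported in the unit disc. The integral of the sixth power of \eqref{entries} against $\psi(x/R)$ equals
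\[
\frac{R^2}{N^6}\sum_{\uu\in U^6}c(u_1)\cdots c(u_6)\,\hat\psi(R\sigma(\uu))\ll R^2M_6(1/R).
\]
Since $\rho^6$ is at most a constant times the sum of the sixth powers of the entries, we conclude that $\sum_{j\ge6}\Var(L_h[j])\ll R^4M_6(1/R)$. \qed

\end{document}
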